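\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\buchi}{B\"{u}chi}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CA}{\mathcal{C}}
\newcommand{\GB}{\mathcal{G}}

\title{Lower Bounds for Complementation of $\omega$-Automata\\
via Fooling Sets over Four Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Yan's $\Omega((0.76n)^n)$
lower bound for \buchi\ complementation. We first state a fooling set
lemma that is valid for every common acceptance condition. We then
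apply it to an explicit automaton over four letters, where its
hypotheses reduce to comparing integers. This gives Yan's exact bound
for every $n$, for complementation and for determinization, with no
alphabet substitution. An elementary induction replaces the numerical
analysis and identifies the constant as $1/(e\ln\varphi)=0.7644\ldots$,
where $\varphi$ is the golden ratio. The same way of building words
also gives a short proof of the $(\Omega(nk))^n$ bound for generalized
\buchi\ automata.
\end{abstract}

\section{Introduction}\label{sec:intro}

Complementation reduces inclusion between $\omega$-automata to
emptiness, and its cost is therefore a basic question in formal
verification. For \buchi\ automata with $n$ states, Michel \cite{Mic88}
showed that roughly $n!$ states can be necessary. On the other side,
the rank-based construction of Kupferman and Vardi \cite{KV01} was
improved to $O((0.97n)^n)$ states by the use of tight rankings
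\cite{FKV06}. Yan \cite{Yan08} then proved a lower bound
$L(n)=\Omega((0.76n)^n)$, where $L(n)$ counts certain tight rankings,
and Schewe \cite{Sch09} matched it up to a polynomial factor. Yan's
theorem holds over a fixed alphabet, allows the complement any common
acceptance condition, and covers determinization too.

The proof in \cite{Yan08} has three stages. The first works with the
full automaton, whose letters are all binary relations on the states.
It builds a word for every pair of rankings and analyzes chains of such
words. The second simulates the letters that occur by words over seven
letters, using programs that swap, copy and clear sets of states. The
third estimates $L(n)$ by Temme's asymptotics for Stirling numbers
\cite{Tem93} and a two-variable optimization done by computer.

We prove the same theorem with much less. To each single ranking $f$ we
attach two words $x_f$ and $y_f$, which act by
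\[
 i\xrightarrow{x_f}q \iff 2i-1\ge f(q),\qquad\qquad
 q\xrightarrow{y_f}j \iff f(q)\ge 2j-1,
\]
where the final state can be visited exactly when the inequality is
strict. Over $x_fy_f$, a visit to the final state forces $j<i$. Over
$x_fy_g$ with $f(q)<g(q)$ for some $q$, a visit is possible with $j=i$.
These two observations make the pairs $(x_f,y_f)$ a fooling set, and
no chains of rankings need to be followed.

The second stage disappears. Our words are built from \emph{links}:
words that let every state stay where it is and offer one extra move.
A run can ignore the links it does not need, so we simply concatenate,
in any order, all links that respect $f$. Up to a permutation of the
states there are only two links, and so we can work over four letters
from the start. The third stage becomes a recurrence and a one-line
induction. Links also handle Yan's second result, the
$(\Omega(nk))^n$ bound for generalized \buchi\ automata of index $k$.

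\subsection*{Fooling Sets and Yan's Argument}

The lower bounds are Yan's, and our contribution is the simpler proof.
Several of his ideas remain in it: the choice of rankings, pumping one
run over a word that involves all of them, passing through an odd rank
between two given ranks, letters for a cycle and a transposition, and,
in Section~\ref{sec:ngbw}, the use of a spare state.
Lemma~\ref{lem:fooling} puts his pumping argument in the form of the
fooling set lemma for finite words \cite{Bir92,GS96}. Letting a run wait
for the move it needs goes back to Michel's automata.

Another kind of fooling set for $\omega$-words, with one periodic word
for each ranking, comes from \cite{Mic88,Lod99}. Together with full
automata, it underlies later bounds for Streett and parity automata
\cite{CZ11,SV14}. It requires the successful infinity sets of the
complement to be closed under union, so it does not give Yan's theorem
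for Rabin or Muller complements. We use it only in
Section~\ref{sec:ngbw}. The sequence that arises in our count is known,
with its generating function \cite{OEIS}, although we have not seen it
connected with rankings. We estimate it by a standard renewal argument.
No result from these sources is used without proof.

\section{Basic Definitions}\label{sec:defs}

An \emph{$\omega$-automaton} consists of an alphabet, a finite state set
$S$, a set of initial states, a set of transitions $p\to q$ for each
letter, and an acceptance condition. It is \emph{deterministic} if it
has one initial state and each state has at most one successor under
each letter. A \emph{run} over a word is a sequence of states following
the transitions of its letters. Runs over $\omega$-words must start in
an initial state, while runs over finite words may start anywhere. We
write $p\xrightarrow{w}q$ if some run over $w$ leads from $p$ to $q$,
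and $p\xrightarrow[s]{w}q$ if some such run visits the state $s$.

Let $\Inf(\rho)$ be the set of states that a run $\rho$ visits
infinitely often. Each of the six \emph{common types} of automata
declares $\rho$ \emph{successful} by a condition on $X=\Inf(\rho)$
alone:
\begin{itemize}
\item \emph{generalized \buchi}: $X$ meets each of the sets
 $F_1,\dots,F_k$; \emph{\buchi} is the case $k=1$;
\item \emph{Rabin}: for some $i\le k$, $X$ meets $G_i$ and avoids $B_i$;
\item \emph{Streett}: for all $i\le k$, $X$ meets $G_i$ or avoids $B_i$;
\item \emph{parity}: the least priority of a state in $X$ is even;
\item \emph{Muller}: $X$ belongs to a given family of sets.
\end{itemize}
The number $k$ is the \emph{index}. An $\omega$-word is \emph{accepted}
if it has a successful run, and \emph{rejected} otherwise. An automaton
\emph{complements} $\A$ if it accepts exactly the words that $\A$
rejects.

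\begin{fact}\label{fact:segment}
Let $\rho$ be an infinite run and let $P,P'$ be infinite sets of
positions. There are $i\in P$ and $j\in P'$ with $i<j$ and
$\{\rho(i),\dots,\rho(j)\}=\Inf(\rho)$.
\end{fact}

\begin{proof}
Take $i$ after all visits to states outside $\Inf(\rho)$, and then take
$j$ large enough.
\end{proof}

\section{The Fooling Set Technique}\label{sec:technique}

\begin{defn}
Let $(x_f,y_f)_{f\in R}$ be a finite nonempty family of pairs of
nonempty words, and let $W$ be the set of \emph{blocks} $x_fy_f$. The
family is a \emph{fooling set} for an $\omega$-automaton $\A$ if
\begin{description}
\item[(F1)] $\A$ rejects every word in $W^\omega$, and
\item[(F2)] any two distinct elements of $R$ can be named $f$ and $g$
 so that $\A$ accepts every word in $(W^*x_fy_g)^\omega$.
\end{description}
\end{defn}

\begin{lem}\label{lem:fooling}
Let $(x_f,y_f)_{f\in R}$ be a fooling set for $\A$. Let $\CA$ be an
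automaton of a common type that either complements $\A$, or is
deterministic and equivalent to $\A$. Then $\CA$ has at least $|R|$
states.
\end{lem}

\begin{proof}
Suppose that $\CA$ has fewer states. By (F1), $\A$ rejects
$\alpha=(\prod_{f\in R}x_fy_f)^\omega$. In the first case, let $\rho$ be
a successful run of $\CA$ over $\alpha$. In the second case $|R|\ge2$,
so by (F2) every prefix of $\alpha$ extends to an accepted word. Hence
$\CA$ has a run $\rho$ over $\alpha$, and this run is unsuccessful.

Call the position between $x_f$ and $y_f$ in each period of $\alpha$ an
\emph{$f$-cut}. For each $f$, choose a state that $\rho$ takes at
infinitely many $f$-cuts. Two elements of $R$ receive the same state;
name them $f,g$ as in (F2). By Fact~\ref{fact:segment}, $\rho$ contains
a cycle through this state that runs from a $g$-cut to a later $f$-cut
and visits exactly $\Inf(\rho)$. Follow $\rho$ up to this cycle and
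repeat the cycle forever. The resulting run $\rho'$ has
$\Inf(\rho')=\Inf(\rho)$ and reads a word
\[
 \alpha'\in W^*x_g\,(y_gW^*x_f)^\omega\subseteq(W^*x_fy_g)^\omega ,
\]
which $\A$ accepts. In the first case $\rho'$ is successful, so $\CA$
accepts $\alpha'$ too. In the second case $\rho'$ is unsuccessful and is
the only run over $\alpha'$, so $\CA$ rejects $\alpha'$. Both are
contradictions.
\end{proof}

\section{\buchi\ Complementation}\label{sec:nbw}

\subsection{Rankings and the Automaton}

Let $Q=\{1,\dots,n-1\}$ and $1\le m<n$. An \emph{$m$-ranking} is a
function $f\colon Q\to\{0,\dots,2m-1\}$ that takes each of the odd
values $1,3,\dots,2m-1$. Let $L(n,m)$ be the number of $m$-rankings and
put $L(n)=\max_m L(n,m)$. These are the $Q(m)$-rankings and the function
$L(n)$ of \cite{Yan08}.

\begin{defn}
For $n\ge3$, the \buchi\ automaton $\B_{n,m}$ has the $n$ states
$Q\cup\{s\}$. The states in $Q$ are initial and $s$ is the only final
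state. Its letters and all its transitions are:
\[
\begin{array}{cl}
 a: & 1\to2\to\dots\to n-1\to1;\\[2pt]
 b: & 1\to2,\quad 2\to1,\quad\text{and } q\to q
      \text{ for } q\in Q\setminus\{1,2\};\\[2pt]
 c: & 1\to2,\quad 1\to s,\quad s\to2,\quad\text{and } q\to q
      \text{ for } q\in Q;\\[2pt]
 \#: & j\to j \text{ for } 1\le j\le m.
\end{array}
\]
\end{defn}

The cycle $a$ and the transposition $b$ generate the symmetric group on
$Q$. So for each permutation $\pi$ of $Q$ we can fix a nonempty word
$[\pi]$ over $\{a,b\}$ that takes every $q\in Q$ to $\pi(q)$. No run
over $[\pi]$ contains $s$.

\subsection{Lower Bound}

\begin{lem}\label{lem:order}
For every $f\colon Q\to\mathbb N$ there is a word $z_f$, all of whose
runs start and end in $Q$, such that for all $p,q\in Q$,
\[
 p\xrightarrow{z_f}q\iff f(p)\ge f(q),\qquad\qquad
 p\xrightarrow[s]{z_f}q\iff f(p)>f(q).
\]
\end{lem}

\begin{proof}
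For each pair $(p,q)$ of distinct states in $Q$ with $f(p)\ge f(q)$,
take a permutation $\sigma$ with $\sigma(p)=1$ and $\sigma(q)=2$. Define
the \emph{link} of $(p,q)$ to be
\[
 [\sigma]\,c\,[\sigma^{-1}]\quad\text{if }f(p)=f(q),\qquad\qquad
 [\sigma]\,cc\,[\sigma^{-1}]\quad\text{if }f(p)>f(q).
\]
The link connects each state of $Q$ to itself, connects $p$ to $q$, and
connects nothing else. In the first case no run visits $s$. In the
second case exactly one run does, and it leads from $p$ to $q$.

Let $z_f$ be the concatenation of all these links, in any order. Across
a link the value of $f$ cannot increase, and it decreases if $s$ is
visited. This proves both implications from left to right. For the
converses, move from $p$ to $q$ in the link of $(p,q)$ if $p\ne q$, and
keep the current state across every other link.
\end{proof}

For each $m$-ranking $f$, choose a permutation $\pi_f$ of $Q$ with
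$f(\pi_f(j))=2j-1$ for $1\le j\le m$. This is possible because $f$
takes all these values. Put
\[
 x_f=\#\,[\pi_f]\,z_f,\qquad\qquad y_f=z_f\,[\pi_f^{-1}]\,\#.
\]
Runs over $x_f$ lead from $\{1,\dots,m\}$ to $Q$, and runs over $y_f$
lead from $Q$ to $\{1,\dots,m\}$. For $i,j\le m$ and $q\in Q$,
Lemma~\ref{lem:order} gives
\begin{equation}\label{eq:xy}
 i\xrightarrow{x_f}q\iff 2i-1\ge f(q),\qquad\qquad
 q\xrightarrow{y_f}j\iff f(q)\ge 2j-1,
\end{equation}
and in each case a run through $s$ exists iff the inequality is strict.

\begin{lem}\label{lem:pairs}
The pairs $(x_f,y_f)$, with $f$ ranging over the $m$-rankings, form a
fooling set for $\B_{n,m}$.
\end{lem}

\begin{proof}
(F1) By \eqref{eq:xy}, a run over a block from $i$ to $j$ has $j\le i$,
and $j<i$ if it visits $s$. So a run over a word in $W^\omega$ visits
$s$ in fewer than $m$ blocks.

(F2) Name two distinct rankings $f,g$ so that $f(q)<g(q)$ for some
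$q\in Q$. The interval from $f(q)$ to $g(q)$ contains an odd number, so
\[
 f(q)\le 2j-1\le g(q)
\]
for some $1\le j\le m$, and at least one inequality is strict. By
\eqref{eq:xy}, $j\xrightarrow[s]{x_fy_g}j$ by way of $q$. Also
$j\xrightarrow{x_h}\pi_h(j)\xrightarrow{y_h}j$ for every $m$-ranking
$h$. Since $j$ is initial, every word in $(W^*x_fy_g)^\omega$ is
accepted.
\end{proof}

\begin{thm}\label{thm:buchi}
For every $n>1$ there is a \buchi\ automaton $\B_n$ with $n$ states
over four letters such that every automaton of a common type that
complements $\B_n$, and every deterministic one equivalent to $\B_n$,
has at least $L(n)$ states. Moreover, $L(n)=\Omega((0.76n)^n)$.
\end{thm}

\begin{proof}
For $n\ge3$, take $\B_n=\B_{n,m}$ with $L(n,m)=L(n)$ and apply
Lemmas~\ref{lem:fooling} and~\ref{lem:pairs}. For $n=2$ we have
$L(2)=1$, and an automaton without transitions will do. The estimate is
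Theorem~\ref{thm:count} in the appendix.
\end{proof}

\subsection{Other Transformations}

The type of the input automaton does not matter either, which gives the
general form of Yan's theorem.

\begin{thm}\label{thm:main}
For every $n>1$ and every common type $\mathcal T$, there is an
automaton $\A_n$ of type $\mathcal T$ with $n$ states over four letters
such that at least $L(n)$ states are needed by
\begin{description}
\item[(i)] every automaton of a common type that complements $\A_n$;
\item[(ii)] every deterministic automaton of a common type equivalent
 to $\A_n$.
\end{description}
\end{thm}

\begin{proof}
Keep the states and transitions of $\B_n$ and express the condition
$s\in\Inf(\rho)$ in type $\mathcal T$. For Rabin and Streett, take
$G_1=\{s\}$, with $B_1=\emptyset$ and $B_1=Q\cup\{s\}$ respectively. For
parity, give $s$ priority $0$ and the other states priority $1$. The
remaining types are immediate.
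\end{proof}

\section{Complementation of Generalized \buchi\ Automata}\label{sec:ngbw}

Links also give the bound in terms of the index. Throughout this
section, $Q=\{1,\dots,n-1\}$, $h=\lfloor(n-1)/2\rfloor$ and
$1<k\le\binom{n-1}{h}$. In particular $h\ge1$.

\subsection{The Automaton $\GB_{n,k}$}

The $h$-element subsets of $\{1,\dots,2h\}$ form
$\frac12\binom{2h}{h}\ge\frac14\binom{n-1}{h}\ge k/4$ complementary
pairs. Take $\lceil k/4\rceil$ of these pairs, which is at most $k$
sets, and extend them to a list $F_1,\dots,F_k$ of distinct $h$-element
subsets of $Q$. Every state then lies outside at least $k/4$ of the
$F_i$.

The generalized \buchi\ automaton $\GB_{n,k}$ has states $Q\cup\{s\}$,
initial states $Q$ and final sets $F_1,\dots,F_k$. Here $s$ is a spare
state that belongs to no final set. For $p,q,r\in Q$ there are letters
\[
\begin{array}{cl}
 a_{p,r}: & p\to r,\quad r\to s,\quad\text{and } t\to t
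            \text{ for } t\in Q\setminus\{r\};\\[2pt]
 b_{r,q}: & r\to q,\quad s\to r,\quad\text{and } t\to t
            \text{ for } t\in Q\setminus\{r\}.
\end{array}
\]
The \emph{link} of $(p,r,q)$ is the word $a_{p,r}b_{r,q}$. Whether or
not $p,q,r$ are distinct, its runs are the \emph{idle} runs $(r,s,r)$
and $(t,t,t)$ for $t\in Q\setminus\{r\}$, and the one extra run
$(p,r,q)$.

\subsection{Michel's Technique}

A family of nonempty words is a \emph{conflict set} for $\A$ if $\A$
rejects $z^\omega$ for each member $z$, and accepts every word in
$(z^+\bar z^+)^\omega$ for any two different members $z,\bar z$. The
next lemma is the argument of \cite{Mic88,Lod99,Yan08}.

\begin{lem}\label{lem:michel}
Let $Z$ be a conflict set for $\A$. Every Streett or generalized \buchi\
automaton that complements $\A$, and every deterministic Rabin automaton
equivalent to $\A$, has at least $|Z|$ states.
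\end{lem}

\begin{proof}
Suppose that such an automaton has fewer states. For each $z\in Z$ it
has a run $\rho_z$ over $z^\omega$ that is successful in the first case
and unsuccessful in the second. (In the second case $|Z|\ge2$, so every
prefix of $z^\omega$ extends to an accepted word and the run exists.)
Choose a state that $\rho_z$ takes at infinitely many boundaries between
copies of $z$. Two members $z,\bar z$ receive the same state. By
Fact~\ref{fact:segment}, this state carries cycles over positive powers
of $z$ and of $\bar z$ that visit exactly $\Inf(\rho_z)$ and
$\Inf(\rho_{\bar z})$.

Follow $\rho_z$ to its cycle, and then alternate the two cycles. This
run reads a word in $(z^+\bar z^+)^\omega$, which $\A$ accepts, and its
infinity set is $\Inf(\rho_z)\cup\Inf(\rho_{\bar z})$. The sets that
satisfy a Streett or generalized \buchi\ condition are closed under
union, as are the sets that violate a Rabin condition. So the run is
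successful in the first case and unsuccessful in the second, a
contradiction.
\end{proof}

\subsection{A Conflict Set for $\GB_{n,k}$}

As in \cite{Yan08}, consider the pairs $(f,g)$ in which $f$ is a
permutation of $Q$ and $g\colon Q\to\{1,\dots,k\}$ satisfies
$p\notin F_{g(p)}$ for all $p$. There are at least $(n-1)!\,(k/4)^{n-1}$
of them. Let $z_{f,g}$ be the concatenation, in any order, of the links
of all triples $(p,r,q)$ with
\[
 f(p)>f(q),\qquad\text{or}\qquad p=q\ \text{ and }\ r\notin F_{g(p)}.
\]

\begin{lem}\label{lem:conflict}
The words $z_{f,g}$ form a conflict set for $\GB_{n,k}$.
\end{lem}

\begin{proof}
In a run over $z_{f,g}^\omega$, each link either keeps the state or
lowers $f$. So from some point on the run is in one state $p$ at all
link boundaries. After that it visits only $p$, $s$ and states
$r\notin F_{g(p)}$. It thus avoids $F_{g(p)}$ and is unsuccessful.

Now let $(f,g)\ne(f',g')$, and take a word in
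$(z_{f,g}^+z_{f',g'}^+)^\omega$. Every link of either word occurs
infinitely often, and a run can idle until the link it wants comes up.
If $f\ne f'$, there are $p,q$ with $f(p)>f(q)$ and $f'(q)>f'(p)$. Start
in $p$ and use $(p,r,q)$ followed by $(q,r,p)$, with $r$ cycling through
$Q$. This run visits all of $Q$ infinitely often. Otherwise
$g(p)\ne g'(p)$ for some $p$. Start in $p$ and use $(p,r,p)$, with $r$
cycling through $Q\setminus(F_{g(p)}\cap F_{g'(p)})$. The intersection
has fewer than $h$ elements, so this run meets every $F_i$ infinitely
often.
\end{proof}

\subsection{Results}

\begin{thm}\label{thm:ngbw}
Let $n>1$ and $1<k\le\binom{n-1}{\lfloor(n-1)/2\rfloor}$. For inputs
with $n$ states and index $k$, each of the following needs
$(\Omega(nk))^n$ states in the worst case: complementation of
generalized \buchi\ automata, complementation of Streett automata, and
determinization of generalized \buchi\ automata into Rabin automata.
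\end{thm}

\begin{proof}
The automaton $\GB_{n,k}$ is also a Streett automaton of index $k$, with
$G_i=F_i$ and $B_i=Q\cup\{s\}$. Lemmas~\ref{lem:michel}
and~\ref{lem:conflict} give the bound $(n-1)!\,(k/4)^{n-1}$ in all three
cases. Since $n!\ge(n/e)^n$ and $n,k\le2^n$, it is at least
$(nk/(16e))^n$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:conflict} uses only that the $F_i$ are distinct subsets
of $Q$ of equal size. With the more evenly balanced sets of
\cite{Yan08}, it gives the count obtained there, with
$\lfloor k/2\rfloor$ in place of $k/4$. This affects only the constant
in $(\Omega(nk))^n$.
\end{rem}

\section{Summary}\label{sec:summary}

The table lists the bounds proved above and the number of letters used.
``Any'' stands for any common type.

\begin{center}
\small
\begin{tabular}{|l|c|c|c|}
\hline
Transformation & Lower bound & Letters in \cite{Yan08} & Letters here\\
\hline
Any to any, complementation & $L(n)$ & $7$ & $4$\\
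Any to any, determinization & $L(n)$ & $7$ & $4$\\
Generalized \buchi\ complementation & $(\Omega(nk))^n$ & $n^{O(1)}$
 & $2(n-1)^2$\\
Streett complementation & $(\Omega(nk))^n$ & $n^{O(1)}$ & $2(n-1)^2$\\
Generalized \buchi\ to det.\ Rabin & $(\Omega(nk))^n$ & $n^{O(1)}$
 & $2(n-1)^2$\\
\hline
\end{tabular}
\end{center}

In both constructions, the hard words come from listing every link that
a ranking permits, and no order among the links has to be designed. It
would be interesting to know whether this also shortens the proof of the
stronger Streett bound of \cite{CZ11}, and whether the bound $L(n)$ has
an equally short proof over two letters.

\appendix

\section{Numerical Analysis of $L(n)$}

Let $t_N$ be the number of $m$-rankings of an $N$-element set, summed
over all $m$, with $t_0=1$ for the empty function. The sequence begins
$1,1,5,31,257$. Let $\varphi=(1+\sqrt5)/2$ and
$\lambda=\ln\varphi<0.482$.

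\begin{lem}\label{lem:count}
For all $N\ge0$, we have
$\frac14\,N!/\lambda^N\le t_N\le N!/\lambda^N$.
\end{lem}

\begin{proof}
In a ranking of $N\ge1$ elements, some number $j\ge1$ of elements have
rank $0$ or $1$. Their ranks can be chosen in $2^j-1$ ways, since rank
$1$ must occur. Lowering all other ranks by $2$ leaves an arbitrary
ranking of the remaining elements. So
$t_N=\sum_{j=1}^N\binom Nj(2^j-1)\,t_{N-j}$, that is,
\[
 u_N=\sum_{j=1}^N p_j\,u_{N-j},\qquad\text{where}\quad
 u_N=\frac{t_N\lambda^N}{N!},\quad p_j=\frac{(2^j-1)\lambda^j}{j!}.
\]
We have $\sum_{j\ge1}p_j=e^{2\lambda}-e^\lambda=\varphi^2-\varphi=1$ and
$u_0=1$, so $u_N\le1$ by induction. Also
$p_{j+1}/p_j\le3\lambda/2<3/4$, so $\sum_{j\ge N}p_j\le4p_N$. By
induction again,
\[
 u_N=\sum_{j<N}p_j\,u_{N-j}+p_N
 \ \ge\ \frac14\sum_{j<N}p_j+\frac14\sum_{j\ge N}p_j=\frac14. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:count}
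For every $n>1$,
\[
 \frac{(n-2)!}{4\lambda^{n-1}}\le L(n)\le\frac{(n-1)!}{\lambda^{n-1}}.
\]
Hence $L(n)$ equals $(\kappa n)^n$ up to a polynomial factor, where
$\kappa=1/(e\ln\varphi)=0.7644\ldots$. In particular,
$L(n)=\Omega((0.76n)^n)$.
\end{thm}

\begin{proof}
Since $t_{n-1}=\sum_{m=1}^{n-1}L(n,m)$, we have
$t_{n-1}/(n-1)\le L(n)\le t_{n-1}$. Now apply Lemma~\ref{lem:count} and
Stirling's formula. Finally, $e\lambda<2.72\cdot0.482<1/0.76$, so
$\kappa>0.76$ and $(\kappa/0.76)^n$ outgrows the polynomial factor.
\end{proof}

\end{document}
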